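\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}
\newtheorem*{Result}{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\ex}{\operatorname{ex}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{The Hodge index of a tropical variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend the two-dimensional characterization of Lorentzian fans, due to Ross and to Br\"and\'en and Leake, to an inequality that holds on every quasiprojective tropical variety. It bounds the number of positive eigenvalues of the intersection form in terms of the components through codimension one and the two-dimensional stars. For varieties in $\R^n$ whose branches in codimension two are Lorentzian, the Alexandrov--Fenchel inequalities hold if and only if the variety is connected through codimension one. We also prove a Hodge index theorem for $(1,1)$-classes on Lorentzian varieties of any dimension, and we give examples showing the limits of the inequality.
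\end{abstract}

\maketitle

\section{Introduction}

This paper studies the Hodge index theorem on tropical varieties. By a tropical variety we mean a weighted polyhedral complex that looks like a tropical fan near each vertex. Examples include fans, balanced complexes in $\R^n$, and compact spaces such as subvarieties of tropical abelian varieties. If $X$ is such a variety of dimension $d\geq2$, then convex divisors $D_3,\dots,D_d$ determine a symmetric bilinear form
\[
\Phi(D_1,D_2)=\deg_X(D_1D_2D_3\cdots D_d).
\]
We call its number of positive eigenvalues its \textbf{index}, written $\ind\Phi$. When $\ind\Phi\leq1$, all convex divisors $D_1,D_2$ satisfy the Alexandrov--Fenchel inequality
\begin{equation}
\tag{AF}\Phi(D_1,D_2)^2\geq\Phi(D_1,D_1)\,\Phi(D_2,D_2).
\end{equation}

Ross \cite{Ross} calls a quasiprojective tropical fan \emph{Lorentzian} if these forms have index one, for strictly convex $D_i$, on the fan and on all of its stars. His main result \cite[Theorem~4.1]{Ross}, found independently by Br\"and\'en and Leake \cite{BL}, says that this happens exactly when
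\begin{enumerate}
\item[(A)] each star of dimension at least two stays connected when its origin is removed, and
\item[(B)] each two-dimensional star has index one.
\end{enumerate}
He proposes extending the Lorentzian property to tropical varieties that are not fans. His theorem also leaves open, even for fans, what happens to $\Phi$ when (A) or (B) fails.

We treat both questions with one inequality. Let $c(X)$ be the number of components of $X$ through codimension one. For a cell $\tau$ of codimension two, let $n(\tau)$ be the number of vertices of the polyhedron $\tau$, and define the \textbf{excess} $\ex(\tau)\geq0$ to be the index of the star of $\tau$ minus the number of connected components of its link.

\begin{Result}[Theorem~\ref{thm:main}]
Let $X$ be a tropical $d$-variety, assumed quasiprojective if $d\geq3$. For all convex $D_3,\dots,D_d$,
\[
\ind\Phi\;\leq\;c(X)+(d-2)!\sum_{\operatorname{codim}\tau=2}n(\tau)\ex(\tau).
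\]
\end{Result}

For a fan satisfying (A) and (B), the right-hand side is $1$, and we recover the theorem of Ross and Br\"and\'en--Leake. More generally, a connected quasiprojective variety is Lorentzian if and only if it satisfies (A) and (B) (Corollary~\ref{cor:char}).

The inequality also gives a criterion for (AF) itself, with nothing required of the stars of dimension greater than two. In $\R^n$, quasiprojectivity can always be arranged by subdividing.

\begin{Result}[Theorem~\ref{thm:embedded}]
Let $X\subseteq\R^n$ be a balanced complex whose excesses vanish. The maximum of $\ind\Phi$ over all convex $D_3,\dots,D_d$ is exactly $c(X)$. Moreover, (AF) holds for all convex divisors if and only if $X$ is connected through codimension one.
\end{Result}

Unlike a fan, a variety can have $(1,1)$-classes that do not come from divisors. The same two-dimensional test controls these as well.

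\begin{Result}[Theorem~\ref{thm:hodge}]
If $X$ is Lorentzian and $D_3,\dots,D_d$ are strictly convex, then the form on $H^{1,1}(X)$ is nondegenerate and has index $1+b_2(X)$.
\end{Result}

One would like two further improvements of Theorem~\ref{thm:main}, and we show that both are false. First, quasiprojectivity cannot be dropped: Example~\ref{ex:nonprojective} is a connected threefold that satisfies (A) and (B) but violates (AF). Second, no bound independent of the triangulation holds in general. Our bound is of this kind for fans of dimension at most three, but Example~\ref{ex:unbounded} is a four-dimensional fan on whose refinements the index is unbounded.

Two questions remain open. We do not know the best constant in place of $(d-2)!$. Also, the two charts in Example~\ref{ex:nonprojective} have the same harmonic functions but do not differ by an ambient affine map, and we do not know whether quasiprojectivity is needed when all charts do.

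\subsection*{Contents}

Section~\ref{sec:setup} sets up tropical varieties and mixed degrees. Section~\ref{sec:bound} proves the index bound and characterizes Lorentzian varieties. Section~\ref{sec:embedded} treats balanced complexes in $\R^n$, Section~\ref{sec:hodge} treats $(1,1)$-classes, and Section~\ref{sec:examples} contains the two counterexamples.

\subsection*{Related work}

Besides \cite{Ross,BL}, the closest results are the following two. Cartwright \cite{Cartwright} proved that the index on divisors is at most one for compact connected tropical surfaces that satisfy (A) and (B), with no projectivity assumption. Amini and Piquerez \cite{AP} proved the full K\"ahler package for smooth (locally matroidal) projective tropical varieties, which gives the index $1+b_2$ in that setting. We allow arbitrary dimension and singularities at once. Two-dimensional fans of positive excess appear in the work of Babaee and Huh \cite{BH}.

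Our methods come from these sources too. Lemma~\ref{lem:rays} refines, by counting eigenvalues, the Bochner argument of \cite{CKMS,SvH} that is used in \cite{BL}. Lemma~\ref{lem:vertices} adapts Cartwright's argument, which is a discrete version of correcting a $(1,1)$-form by $dd^c\phi$ to make it pointwise primitive. Our model for $H^{1,1}$ follows the tropical Steenbrink complex of \cite{AP}.

\section{Algebraic structures on tropical varieties}\label{sec:setup}

We begin with the intersection theory that we need. For fans we follow \cite[Section~2]{Ross}, except that cones may overlap, as they may in the setting of \cite{BL}. This will let us pull branches apart.

\subsection{Fans}

A \textbf{tropical $d$-fan} $\Sigma$ consists of a finite simplicial complex whose facets all have $d$ elements, a vector $u_i$ in a real vector space $V$ for each vertex $i$, and a weight $\omega(\sigma)>0$ for each facet $\sigma$. Vertices are called \textbf{rays}, and faces with $d-1$ elements are called \textbf{ridges}. We require that the vectors of each face $\sigma$ form a basis of their span $V_\sigma$, and that
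\[
\sum_{i\,:\,\tau\cup i\text{ a facet}}\omega(\tau\cup i)\,u_i\in V_\tau\qquad\text{for each ridge }\tau.
\]
The \textbf{star} $\Sigma^\sigma$ is the link of $\sigma$, with the induced weights and the induced vectors in $V/V_\sigma$.

The \textbf{Chow ring} $A^\bullet(\Sigma)$ is the quotient of $\R[x_i]$ by the monomials $x_S=\prod_{i\in S}x_i$ of nonfaces $S$ and by the linear forms $\sum_i m(u_i)x_i$ with $m\in V^\vee$. For $i\in\sigma$, the linear relations express $x_i$ through variables outside $\sigma$, so $A^k(\Sigma)$ is spanned by the $x_\sigma$ with $|\sigma|=k$. Elements of $A^1(\Sigma)$ are called \textbf{divisors}. To restrict a divisor to $\Sigma^\sigma$, choose a representative with no terms in $\sigma$ and discard the rays outside the link. This extends to a ring homomorphism $P\mapsto P|_\sigma$.

There is a unique linear map $\deg_\Sigma:A^d(\Sigma)\to\R$ with $\deg_\Sigma(x_\sigma)=\omega(\sigma)$ for all facets, and it satisfies
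\begin{equation}\label{eq:reduction}
\deg_\Sigma(x_\sigma P)=\deg_{\Sigma^\sigma}(P|_\sigma)
\end{equation}
for every face $\sigma$. Indeed, by induction on $d$, we may use \eqref{eq:reduction} with $\sigma=\{i\}$ to define the degree of any monomial divisible by $x_i$. Two choices $i,j$ give the same value, since both reduce to the star of $\{i,j\}$, or to zero if this is a nonface. The resulting map kills the relations, by balancing if $d=1$ and by induction if $d>1$.

A divisor $a$ is \textbf{harmonic}, written $a\equiv0$, if $\deg(ax_\tau)=0$ for all ridges $\tau$. Equivalently, $\deg(aP)=0$ for all $P\in A^{d-1}(\Sigma)$. A divisor is \textbf{convex} if, for each face $\sigma$ including the empty one, it has a representative whose coefficients vanish on $\sigma$ and are nonnegative on the link of $\sigma$. It is \textbf{strictly convex} if they can be taken positive on the link. Both properties pass to stars, and strict convexity is an open condition. By \eqref{eq:reduction}, products of $d$ convex divisors have nonnegative degree, and products of $d$ strictly convex divisors have positive degree. Every $2$-fan has a strictly convex divisor, namely $\sum_i\|u_i\|x_i$ for a Euclidean norm.

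\subsection{Varieties}

Consider a finite simplicial complex whose facets have $d+1$ vertices and carry positive weights. Suppose that each vertex is labeled \textbf{finite} or \textbf{infinite}, and that each facet has a finite vertex. The faces that contain a finite vertex are called \textbf{cells}, and the cells with $d$ vertices are called \textbf{ridges}. We realize a cell $\sigma$ as the polyhedron
\[
\Big\{z\in\R_{\geq0}^\sigma\;\Big|\;\sum_{v\in\sigma\text{ finite}}z_v=1\Big\},
\]
so that infinite vertices record unbounded directions. A vector $\phi=(\phi_i)$ defines the piecewise linear function $\sum_i\phi_iz_i$, which is \textbf{bounded} if $\phi_i=0$ for all infinite $i$.

Suppose further that the link of each finite vertex $v$ is given the structure of a tropical $d$-fan $\Sigma^v$ with the given weights. The germ of $\phi$ at $v$ is
\[
\phi^v=\sum_{w\text{ finite}}(\phi_w-\phi_v)x_w+\sum_{i\text{ infinite}}\phi_ix_i\in A^1(\Sigma^v),
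\]
where the sums run over the link of $v$.

\begin{definition}\label{def:variety}
A \textbf{divisor} is a family $D=(D_v)$, with $D_v\in A^1(\Sigma^v)$, such that for each ridge $\tau$ the number $\deg_{\Sigma^v}(D_v\,x_{\tau\setminus v})$ is the same for all finite $v\in\tau$. The data above form a \textbf{tropical $d$-variety} $X$ if $\dv(\phi)=(\phi^v)$ is a divisor for every $\phi$.
\end{definition}

In words, the charts must agree on how much a function bends along each ridge. This is the structure used by Cartwright \cite{Cartwright}, and the condition holds whenever the charts differ by affine maps. A fan is the same thing as a variety with one finite vertex.

A divisor $D$ is \textbf{(strictly) convex} if each $D_v$ is, and $X$ is \textbf{quasiprojective} if it has a strictly convex divisor. \textbf{Mixed degrees} are sums of local degrees:
\[
\deg_X(D_1\cdots D_d)=\sum_{v\text{ finite}}\deg_{\Sigma^v}(D_{1,v}\cdots D_{d,v}).
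\]
The \textbf{star} of a cell $\sigma$ is $\Sigma^\sigma=(\Sigma^v)^{\sigma\setminus v}$, for a finite $v\in\sigma$. The next lemma shows that the choice of $v$ does not affect degrees.

\begin{lemma}\label{lem:independent}
The degree map $\deg_\sigma$ of $\Sigma^\sigma$, viewed as a function on polynomials, does not depend on $v$. Neither does the restriction of a divisor to $\Sigma^\sigma$, modulo harmonic divisors.
\end{lemma}

\begin{proof}
Apply Definition~\ref{def:variety} to functions vanishing on $\sigma$. It shows that any two choices of $v$ give the same degree to the product of a linear form with a ridge monomial. Thus the linear relations of the first choice are harmonic for the second, so the second degree map factors through the first Chow ring. The two maps agree on facet monomials, hence are equal. The last assertion now follows from the definition of a divisor.
\end{proof}

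In particular, if $\phi$ is bounded and $D_2,\dots,D_d$ are any divisors, then
\begin{equation}\label{eq:bounded}
\deg_X(\dv(\phi)D_2\cdots D_d)=\sum_{(v,w)}(\phi_w-\phi_v)\deg_{vw}(D_2\cdots D_d)=0,
\end{equation}
because each bounded edge occurs once with each orientation.

\subsection{Components and excess}

From now on $d\geq2$. The \textbf{components through codimension one} of a fan or variety are the classes of facets under the equivalence relation generated by sharing a ridge. We write $c(X)$ for their number.

If $\tau$ has codimension two, its link is a graph, and the matrix $(\deg_\tau(x_ix_j))$ has one block for each connected component. We call these components the \textbf{branches} at $\tau$. Each branch is a $2$-fan, so its block has index at least one. We set
\[
\ex(\tau)=\sum_{\text{branches }B}(\ind B-1)\qquad\text{and}\qquad E(X)=\sum_{\operatorname{codim}\tau=2}n(\tau)\ex(\tau),
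\]
where $n(\tau)$ is the number of finite vertices of $\tau$. For a fan, $n(\tau)=1$.

\section{A two-dimensional bound for the index}\label{sec:bound}

We now come to the main result. Throughout, $\Phi$ is the form from the introduction and $\Omega=D_3\cdots D_d$.

\begin{theorem}\label{thm:main}
Let $X$ be a tropical $d$-variety, assumed quasiprojective if $d\geq3$. For all convex $D_3,\dots,D_d$,
\[
\ind\Phi\leq c(X)+(d-2)!\,E(X).
\]
\end{theorem}

We prepare for the proof with three lemmas. They use two facts from linear algebra. The index of a sum of forms is at most the sum of their indices. And if $Q(\ell,\ell)>0$, then $Q$ has index $\ind Q-1$ on $\ell^\perp$.

The first lemma passes from a variety to its vertices.

\begin{lemma}\label{lem:vertices}
Let $X$ have $b$ connected components, let $D_3,\dots,D_d$ be strictly convex, and let $\Phi_v$ be the corresponding form on $\Sigma^v$. Then
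\[
\ind\Phi\leq b+\sum_{v\text{ finite}}(\ind\Phi_v-1).
\]
\end{lemma}

\begin{proof}
Choose a strictly convex divisor $L_v$ on each $\Sigma^v$, with no compatibility required. For bounded $\phi$, set
\[
(T\phi)_v=\Phi_v(\phi^v,L_v)=\sum_w(\phi_w-\phi_v)\deg_{\Sigma^v}(x_wL_v\Omega).
\]
The coefficients are positive. If $T\phi=0$, looking at a vertex where $\phi$ is largest on a component shows that $\phi$ is constant there. So the endomorphism $T$ has a kernel of dimension $b$, and its image has codimension $b$.

Let $W$ be the space of divisors $a$ for which the vector $(\Phi_v(a_v,L_v))_v$ lies in the image of $T$. It has codimension at most $b$. For $a\in W$ we can choose a bounded $\phi$, depending linearly on $a$, such that $a'=a+\dv(\phi)$ satisfies $\Phi_v(a'_v,L_v)=0$ for all $v$. By \eqref{eq:bounded},
\[
\Phi(a,a)=\sum_v\Phi_v(a'_v,a'_v).
\]
The summand at $v$ is a form on $W$ of index at most $\ind\Phi_v-1$.
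\end{proof}

The second lemma passes from a fan to its rays.

\begin{lemma}\label{lem:rays}
Let $\Sigma$ be a tropical $d$-fan with $d\geq3$ whose simplicial complex has $b$ connected components. Let $D_3,\dots,D_d$ be strictly convex, and set $\Phi_i(a,a')=\deg_\Sigma(x_iaa'D_4\cdots D_d)$ for each ray $i$. Then
\[
\ind\Phi\leq b+\sum_i(\ind\Phi_i-1).
\]
\end{lemma}

\begin{proof}
Write $D_3=\ell=\sum_i\ell_ix_i$ with all $\ell_i>0$. For a real function $f$ on the rays, let $a_f=\sum_if_i\ell_ix_i$. Every divisor has this form. Define an inner product and an operator by
\[
\langle f,g\rangle=\sum_i\ell_i\Phi_i(\ell,\ell)f_ig_i\qquad\text{and}\qquad(Af)_i=\frac{\Phi_i(a_f,\ell)}{\Phi_i(\ell,\ell)}.
\]
Since $\Phi_i(a,\ell)=\Phi(a,x_i)$, we have $\langle Af,g\rangle=\Phi(a_f,a_g)$. Thus $A$ is self-adjoint and has $\ind\Phi$ positive eigenvalues. Expanding gives
\[
\langle f,f\rangle-\langle Af,f\rangle=\sum_{\{i,j\}\in\Sigma}\ell_i\ell_j\Phi(x_i,x_j)(f_i-f_j)^2,
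\]
where the sum is over two-element faces and the coefficients are positive. Hence all eigenvalues of $A$ are at most $1$, and the eigenvalue $1$ has multiplicity $b$.

It remains to count the eigenvalues in $(0,1)$, that is, the positive eigenvalues of $A-A^2$. We have $\Phi=\sum_i\ell_i\Phi_i$, and $a_f-(Af)_i\ell$ is $\Phi_i$-orthogonal to $\ell$. Therefore
\[
\langle(A-A^2)f,f\rangle=\sum_i\ell_i\,\Phi_i\big(a_f-(Af)_i\ell,\;a_f-(Af)_i\ell\big).
\]
The summand at $i$ has index at most $\ind\Phi_i-1$.
\end{proof}

The third lemma replaces condition (A).

\begin{lemma}\label{lem:split}
For each tropical variety $X$ there is a variety $X'$ with $c(X')=c(X)$ and $E(X')=E(X)$, in which the star of every finite vertex is connected through codimension one. Divisors pull back linearly to $X'$, preserving mixed degrees and strict convexity. The same holds for fans, with rays in place of finite vertices.
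\end{lemma}

\begin{proof}
For each finite vertex $v$, partition the facets containing $v$ into the components of $\Sigma^v$ through codimension one. Replace $v$ by one copy for each part, and let each facet use the copy that belongs to its part. All vectors and weights are inherited.

Two facets that share a ridge lie in the same part at every finite vertex of that ridge, so they still share it in $X'$. Thus each ridge keeps its neighborhood. It follows that balancing, the conditions of Definition~\ref{def:variety}, the number $c$, and the branches in codimension two are all unchanged.

Pull back local classes by sending each variable to the sum of its copies that occur in the new link. This map respects the relations and strict convexity. It sends the monomial of a facet at $v$ to the monomial of the same facet at one copy of $v$, and to zero at the other copies. So mixed degrees are preserved. For a fan, split the rays in the same way.
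\end{proof}

After this splitting, the connected components are exactly the components through codimension one.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Positive eigenvalues persist under small perturbations. Adding a small multiple of a strictly convex divisor, we may therefore assume that $D_3,\dots,D_d$ are strictly convex.

We first treat fans, by induction on $d$. For $d=2$, equality holds by the definition of excess. For $d\geq3$, apply Lemma~\ref{lem:split}, so that $c(\Sigma^i)=1$ for each ray $i$. By \eqref{eq:reduction}, the form $\Phi_i$ is pulled back from $\Sigma^i$. Lemma~\ref{lem:rays} and the induction hypothesis give
\[
\ind\Phi\leq c(\Sigma)+(d-3)!\sum_iE(\Sigma^i)=c(\Sigma)+(d-2)!\,E(\Sigma),
\]
since a face of codimension two has $d-2$ rays.

For a variety, apply Lemma~\ref{lem:split} again, so that $c(\Sigma^v)=1$ for each finite $v$. Lemma~\ref{lem:vertices} and the case of fans give
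\[
\ind\Phi\leq c(X)+(d-2)!\sum_vE(\Sigma^v)=c(X)+(d-2)!\,E(X).\qedhere
\]
\end{proof}

We can now extend the characterization of Lorentzian fans to varieties.

\begin{definition}
A quasiprojective tropical variety is \textbf{Lorentzian} if the forms given by strictly convex divisors have index one, both on the variety and on each of its stars of dimension at least two.
\end{definition}

\begin{corollary}\label{cor:char}
A quasiprojective tropical variety is Lorentzian if and only if it is connected and
\begin{enumerate}
\item[(A)] every cell of codimension at least two has a connected link, and
\item[(B)] every two-dimensional star has index one.
\end{enumerate}
\end{corollary}

\begin{proof}
If the variety or one of these links is disconnected, then the corresponding matrix has two blocks of positive index. So the conditions are necessary. Conversely, connectedness and (A) imply, by induction on dimension, that the variety and its stars are connected through codimension one. By (B), all excesses vanish. Theorem~\ref{thm:main} bounds each index by one, and a strictly convex divisor has positive square.
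\end{proof}

\section{Alexandrov--Fenchel inequalities for balanced complexes}\label{sec:embedded}

In this section we let the triangulation vary. A \textbf{balanced complex} $X\subseteq\R^n$ is a finite polyhedral complex of pure dimension $d$, with positive weights, whose local cones are tropical fan varieties in the sense of \cite[Section~6]{Ross}. We consider all divisors given by finitely many piecewise linear local equations. Convexity and mixed degrees do not depend on the subdivision; see \cite{AR}, and \cite[Section~6]{Ross} for irrational cones. The index of $\Phi$ now means the supremum of the dimensions of its positive definite subspaces.

Any finite set of such divisors lives on a quasiprojective triangulation. To see this, homogenize the affine functions that cut out the cells and the domains of linearity, and add the coordinate functions of $\R^{n+1}$. Their hyperplanes cut out a complete fan, on which the sum of their absolute values is strictly convex. Stellar subdivisions make this fan simplicial and preserve the existence of a strictly convex function. Its cones over $X\times\{1\}$ give the triangulation.

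The vanishing of all excesses is also independent of the triangulation. By \cite[Lemmas~7.6 and~7.7]{Ross}, subdividing a $2$-fan does not change its index, and the product of a line with a $1$-fan has index one. Consider a generic point of a codimension-two cell $\tau$ of one triangulation. If it lies in a codimension-two cell of another, the two excesses agree. Otherwise it lies inside a ridge or a facet of the other, and $\ex(\tau)=0$. The same argument shows that $E$ is independent of the fan structure for fans of dimension at most three.

\begin{theorem}\label{thm:embedded}
Let $X\subseteq\R^n$ be a balanced complex.
\begin{enumerate}
\item There are convex $D_3,\dots,D_d$ with $\ind\Phi\geq c(X)$. If $c(X)>1$, then \textup{(AF)} fails for some convex divisors.
\item If all excesses vanish, then $\ind\Phi\leq c(X)$ for all convex $D_3,\dots,D_d$. In this case, \textup{(AF)} holds for all convex divisors if and only if $c(X)=1$.
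\end{enumerate}
For a fan, both statements remain true if only homogeneous divisors are allowed.
\end{theorem}

\begin{proof}
Part (2) follows from part (1), Theorem~\ref{thm:main}, and the discussion above. To prove (1), let $X_1,\dots,X_c$ be the components through codimension one. Each of them is balanced. Choose generic linear coordinates $m_1,\dots,m_n$, and set
\[
D_j=|m_j|\quad(3\leq j\leq d),\qquad L=|m_1|+\dots+|m_n|.
\]
We claim that $\deg_{X_k}(L^2\Omega)>0$. Moving the origin to an interior point of a facet of $X_k$ changes these functions by bounded amounts, so by \eqref{eq:bounded} it does not change the degree. All local degrees are nonnegative, and the one at the new origin is positive because $m_1,\dots,m_d$ are coordinates on the facet. This proves the claim.

The map $(m_3,\dots,m_d)$ is injective on the affine span of each cell of dimension at most $d-2$. So for large constants $R$ and $C$, the function
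\[
\psi=\max\big(0,\;L-R-C(|m_3|+\dots+|m_d|)\big)
\]
vanishes on all such cells. For a fan we can take $R=0$. Let $\psi_k$ equal $\psi$ on $X_k$ and zero on the other components. It is continuous and piecewise linear on $X$.

The $2$-cycle $\Omega\cdot X_k$ is supported where $m_3=\dots=m_d=0$. There $\psi$ agrees with $\max(0,L-R)$, which differs from $L$ by a bounded function. Hence $\Phi(\psi_k,\psi_k)=\deg_{X_k}(L^2\Omega)>0$. Since $\Phi(\psi_j,\psi_k)=0$ for $j\neq k$, we get $\ind\Phi\geq c$.

Finally, suppose that $c>1$. Take a strictly convex $H$ on a triangulation that carries all these functions. Then $\Phi(H,H)>0$, because $H-\epsilon L$ is convex for small $\epsilon>0$. Choose a nonzero combination $a$ of $\psi_1$ and $\psi_2$ with $\Phi(H,a)=0$. For small $\epsilon>0$, the convex divisors $H$ and $H+\epsilon a$ violate (AF).
\end{proof}

\section{The Hodge index theorem for Lorentzian varieties}\label{sec:hodge}

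We now determine the radical of $\Phi$ and extend the form to $(1,1)$-classes. Cochains in this section are real alternating cochains on the complex of bounded cells, which is a deformation retract of $X$. For a $1$-cochain $\gamma$ and a $2$-cochain $\beta$, set
\[
\gamma^v=\sum_{z\text{ finite}}\gamma(v,z)x_z\in A^1(\Sigma^v)\qquad\text{and}\qquad\beta^{vw}=\sum_{z\text{ finite}}\beta(v,w,z)x_z\in A^1(\Sigma^{vw}).
\]

A \textbf{$(1,1)$-cocycle} is a pair $(a,\beta)$. Here $\beta$ is a $2$-cocycle, and $a=(a_v)$ is a family of local divisors, taken modulo harmonic ones, such that
\[
a_w-a_v\equiv\beta^{vw}\quad\text{on }\Sigma^{vw}\text{ for each bounded edge }vw.
\]
Divisors are the case $\beta=0$. For each $1$-cochain $\gamma$, the pair $((\gamma^v),\delta\gamma)$ is a $(1,1)$-cocycle. This follows from Lemma~\ref{lem:independent}, because the functions $\gamma(w,\cdot)-\gamma(v,\cdot)$ and $\delta\gamma(v,w,\cdot)$ differ by a constant. We define $H^{1,1}(X)$ to be the space of $(1,1)$-cocycles modulo these \textbf{coboundaries}. It is a combinatorial model for the first cohomology of the sheaf of harmonic functions modulo constants.

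We extend $\Phi$ by the formula
\[
\Phi\big((a,\beta),(a',\beta')\big)=\sum_v\deg_v(a_va'_v\Omega)+\sum_t\beta(t)\beta'(t)\deg_t(\Omega),
\]
where $t$ runs over the bounded triangles. Coboundaries lie in the radical, since
\begin{equation}\label{eq:parts}
\sum_v\deg_v(\gamma^va_v\Omega)=-\sum_{vw}\gamma(v,w)\deg_{vw}(\beta^{vw}\Omega)=-\sum_t\delta\gamma(t)\beta(t)\deg_t(\Omega).
\end{equation}

\begin{theorem}\label{thm:hodge}
Let $X$ be Lorentzian and let $D_3,\dots,D_d$ be strictly convex.
\begin{enumerate}
\item A divisor $a$ lies in the radical of $\Phi$ on divisors if and only if there is a bounded $\phi$ with $a_v\equiv\phi^v$ for all $v$.
\item On $H^{1,1}(X)$, the form $\Phi$ is nondegenerate and has index $1+b_2(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We use the following fact repeatedly.
\begin{enumerate}
\item[($*$)] If $Q$ has index one, $Q(\ell,\ell)>0$, and $Q(a,\ell)=0$, then $Q(a,a)\leq0$, with equality only when $a$ is in the radical of $Q$.
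\end{enumerate}

We first show that on a Lorentzian fan, every divisor $a$ in the radical is harmonic. In dimension two this is the definition. In higher dimension, use the notation of Lemma~\ref{lem:rays}. We have $\Phi_i(a,\ell)=0$ for all $i$ and $\sum_i\ell_i\Phi_i(a,a)=0$. By ($*$), $a$ lies in the radical of each $\Phi_i$. By induction, it is harmonic on the star of each ray, and so it is harmonic.

Now fix a strictly convex divisor $L$ on $X$, and use it in the proof of Lemma~\ref{lem:vertices}. The operator $T$ is then symmetric, so its image consists of the vectors with sum zero. If $a$ is in the radical, we can thus find a bounded $\phi$ such that $a'=a-\dv(\phi)$ has $\Phi_v(a'_v,L_v)=0$ for all $v$. Since $\sum_v\Phi_v(a'_v,a'_v)=0$, each $a'_v$ is harmonic by ($*$) and the previous paragraph. Together with \eqref{eq:bounded}, this proves (1).

For (2), give $2$-cochains the inner product with weights $\deg_t(L^{d-2})$. Let $\mathcal H\cong H^2(X,\R)$ be the space of $2$-cocycles orthogonal to every $\delta\gamma$. Orthogonality means that
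\begin{equation}\label{eq:coclosed}
\deg_{vw}(\beta^{vw}L^{d-2})=0\quad\text{for each bounded edge }vw.
\end{equation}
We claim that $\beta^{vw}\equiv0$ for all $\beta\in\mathcal H$. For $d=2$, this is \eqref{eq:coclosed}. For $d\geq3$, expand one factor and collect terms by triangles:
\[
\sum_{vw}\deg_{vw}\big((\beta^{vw})^2L^{d-3}\big)=\sum_{t=vwz}\beta(v,w,z)\deg_t\big((\beta^{vw}+\beta^{wz}+\beta^{zv})L^{d-3}\big).
\]
On the cells containing $t$, the function $\beta(v,w,\cdot)+\beta(w,z,\cdot)+\beta(z,v,\cdot)$ is the constant $\beta(v,w,z)$, because $\delta\beta=0$. So the right-hand side vanishes. By \eqref{eq:coclosed} and ($*$), each $\beta^{vw}$ is in the radical of the form on $\Sigma^{vw}$, and the claim follows.

By the claim, $(0,\beta)$ is a $(1,1)$-cocycle for each $\beta\in\mathcal H$. After subtracting a coboundary, any $(1,1)$-cocycle therefore has the form $(a,0)+(0,\beta)$, with $a$ a divisor and $\beta\in\mathcal H$. The two summands are $\Phi$-orthogonal, and $\Phi$ is positive definite on $\mathcal H$. On divisors $\Phi$ has index one, and by (1) its radical consists of coboundaries. This proves (2).
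\end{proof}

For surfaces, the same computation gives an exact formula with no hypotheses.

\begin{proposition}
Let $X$ be any tropical surface, and let $h$ be the dimension of the space of $1$-cocycles $\gamma$ with all $\gamma^v$ harmonic. On divisors,
\[
\ind\Phi=b_0(X)-b_1(X)+h+\sum_v(\ind\Phi_v-1).
\]
In particular, Theorem~\ref{thm:main} is an equality for surfaces that satisfy \textup{(A)} and have $b_1(X)=0$.
\end{proposition}

\begin{proof}
The form $\bigoplus_v\Phi_v$ is nondegenerate on families $(a_v)$ taken modulo harmonic divisors. Let $W$ be the subspace of families $(\gamma^v)$. By definition, $W^\perp$ consists of the divisors. By \eqref{eq:parts}, the square of $(\gamma^v)$ is $-\sum_t\omega(t)\delta\gamma(t)^2$. So $W$ is negative semidefinite, and its radical $W_0$ is the image of the $1$-cocycles. Hence $W^\perp$ has index $\sum_v\ind\Phi_v-\dim W_0$. If there are $k$ finite vertices, then $\dim W_0=k-b_0+b_1-h$, which gives the formula. Finally, if $b_1=0$, the description of $\ker T$ in Lemma~\ref{lem:vertices} shows that $h=0$.
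\end{proof}

\section{Limits of the index bound}\label{sec:examples}

We close with the two counterexamples from the introduction. The first shows that Theorem~\ref{thm:main} needs quasiprojectivity already for $d=3$.

\begin{example}[A connected threefold satisfying (A) and (B) but not (AF)]\label{ex:nonprojective}
We build a $3$-fan from a cubic form and then glue two copies of it along a ray.

\emph{The rays.} Let $N$ have basis $z,y,g_0,\dots,g_7$, and set $h=z+y$. Fix generic $w_1,\dots,w_7$ in the span of the $g_i$, and let $\epsilon>0$ be small. Introduce rays with the following classes in $N$:
\[
[G_i]=g_i\quad(0\leq i\leq7),\qquad[A_j]=h+\epsilon w_j,\quad[Z_j]=z\quad(1\leq j\leq7).
\]
The facets are all triples of rays that do not contain both some $G_i$ and some $Z_j$. This complex and the links of its rays are connected.

Let $V^\vee$ be the space of linear relations among the $22$ classes, and let $u_i\in V$ be the coefficient of the ray $i$ in a relation. A relation is specified by coefficients $\lambda_j$ of the $A_j$ and $\nu_j$ of the $Z_j$ with $\sum\lambda_j=\sum\nu_j=0$. The coefficients of the $G_i$ are then generic linear functions of $\lambda$. So any six of the $u_i$ are independent, and the cones form a simplicial fan without overlaps.

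\emph{The weights.} Give $\R^2$ the form $\langle p,q\rangle=p_1q_1-p_2q_2$ and the isometry $\iota(p_1,p_2)=(p_1,-p_2)$. For small $\epsilon$ there is a unique linear map $\rho:N\to\R^2$, continuous in $\epsilon$, with
\[
\rho(z)=0,\quad\rho(y)=(2,1),\quad\rho(g_0)=(0,1),\quad\rho(g_j)=\iota\rho[A_j]\quad(j\geq1).
\]
Define a symmetric trilinear form on $N$, written as a product, as follows. Set $g_0ab=\langle\rho(a),\rho(b)\rangle$ and $z^3=K$, and let all other monomials involving $z$ vanish. For distinct $j,k,l\geq1$, set
\[
y^3=1-K,\quad y^2g_j=yg_jg_k=g_jg_kg_l=1,\quad yg_j^2=-r,\quad g_j^2g_k=-s,\quad g_j^3=-7s.
\]
The positive constants $r,s,K$ are chosen below. At $\epsilon=0$, the product of the three classes of any facet is $1$, $3$, $5$, or $K$, so it remains positive for small $\epsilon$. Since $zg_i$ multiplies everything to zero, the form kills all relations of the Chow ring. These products are therefore balanced weights, and the form is the degree map of a tropical fan $\Sigma$.

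\emph{Condition} (B). We must show that $(a,b)\mapsto[i]ab$ has index one for each ray $i$. This is clear for $Z_j$, and for $G_0$ the form is pulled back from $\R^2$. We treat the other rays at $\epsilon=0$. Let $N_0$ be the span of $y$ and the $g_i$.

We have $yg_0^2=-1$. Taking $r$ large and then $K$ large makes $yab$ negative definite on $N_0$. Then $hab$ is nondegenerate of index one on $N$.

For $j\geq1$, the form $g_jab$ has $z$ in its radical, and its matrix on $y,g_0$ is $\left(\begin{smallmatrix}1&5\\5&1\end{smallmatrix}\right)$. On $\sum_{k\geq1}t_kg_k$ it equals
\[
-s\Big(t_j^2+\sum_{k\neq j}(t_j+t_k)^2\Big)
\]
plus terms independent of $s$, and its remaining entries do not involve $s$. For large $s$ it is thus nondegenerate of index one on $N_0$. Both conclusions persist for small $\epsilon$.

\emph{Gluing.} Take finite vertices $v$ and $w$ whose links are copies of $\Sigma$. The ray $G_0$ at $v$ is $w$, the ray $G_0$ at $w$ is $v$, and all other rays are infinite vertices. For $j\geq1$, identify $A_j$ in each copy with $G_j$ in the other. On the link of $vw$, this identification acts on the vectors $\rho[i]$ by $\iota$, so the weights agree. Computed at $v$, the bend of a function $\phi$ along the ridge $\{v,w,i\}$ is
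\[
\Big\langle(\phi_w-\phi_v)\rho(g_0)+\sum_{k\text{ infinite}}\phi_k\,\rho[k],\;\rho[i]\Big\rangle.
\]
Since $\iota\rho(g_0)=-\rho(g_0)$, we get the same number at $w$. We have built a connected tropical threefold $X$ satisfying (A) and (B).

\emph{Failure of} (AF). The class $z$ is convex on $\Sigma$, since every face misses some $Z_j$, and it vanishes on the star of $G_0$. So $D_1=(z,0)$ and $D_2=(0,z)$ are convex divisors on $X$. With $D_3=D_1+D_2$, we find
\[
\Phi(D_1,D_2)=0\qquad\text{and}\qquad\Phi(D_1,D_1)=\Phi(D_2,D_2)=K>0.
\]
\end{example}

The second example shows that, in dimension four, no bound for the index can depend on the weighted support alone.

\begin{example}[A fan variety of unbounded index]\label{ex:unbounded}
For $i\in\Z/8\Z$, let $n_i=(\cos\frac{i\pi}2,\sin\frac{i\pi}2)$. Let $S\subseteq\R^2\times\R^8$ be the $2$-fan with rays $(n_i,\pm e_i)$, in which each ray with subscript $i$ is joined to each ray with subscript $i+1$ by a cone of weight one. It is balanced, because the four neighbors of any ray sum to zero. Let $p:|S|\to\R^2$ be the first projection. The polar angle of $p(s)$ lifts to a continuous map $\theta:|S|\setminus\{0\}\to\R/4\pi\Z$, and a generic value of $\theta$ is taken on exactly four half-lines.

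Let $X=|S|\times\R^2$, with coordinates $(s,y)$. It satisfies (A), and it satisfies (B) away from the plane $\{0\}\times\R^2$.

Fix $m\geq3$ and a generic angle $\alpha$. Let $T$ be the $1$-fan in $\R^2$ with unit vectors of weight one at the angles $\alpha+2\pi j/m$, and let $T'$ be its rotation by $\pi/(2m)$. No ray of $T$ is parallel to a ray of $T'$. These fans are the corner loci of the support functions $g,g'$ of two regular polygons. Set $y'=p(s)-y$, and consider the convex divisors
\[
D_3=g(y)\qquad\text{and}\qquad D_4=g'(y').
\]
The cycle $Y=D_3D_4\cdot X$ is supported where $y\in|T|$ and $y'\in|T'|$. Where $s$ lies inside a facet of $S$, the map $(y,y')$ identifies $Y$ locally with $T\times T'$, weights included.

The directions of $T$ have $2m$ lifts $\vartheta\in\R/4\pi\Z$. For each of them, define $f_\vartheta$ on $Y$ to be $\|y\|$ where $y$ points in the direction $\vartheta$ and $|\theta(s)-\vartheta|<\pi$, and zero elsewhere. Define $f'_{\vartheta'}$ in the same way from $T'$ and $y'$. These functions are continuous, homogeneous, and piecewise linear, so they extend to a refinement of $X$.

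The function $f_\vartheta$ is locally linear where $y\neq0$. On a ray of $Y$ with $y=0$ and $\theta=\vartheta'$, it bends by $1$ if $|\vartheta-\vartheta'|<\pi$ and by $0$ otherwise. The functions $f'_{\vartheta'}$ behave symmetrically. Hence the matrix of $\Phi$ on these $4m$ functions is
\[
4\begin{pmatrix}0&C\\C^{\mathsf T}&0\end{pmatrix},
\]
where $C$ is a $2m\times2m$ circulant whose rows consist of $m$ consecutive ones and $m$ zeros. Up to nonzero factors, the eigenvalues of $C$ are $1+\zeta+\dots+\zeta^{m-1}$ for $\zeta^{2m}=1$. These are nonzero exactly when $\zeta=1$ or $\zeta^m=-1$. So $C$ has rank $m+1$, and $\ind\Phi\geq m+1$.
\end{example}

\end{document}
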